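\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\newtheorem{remark}[thrm]{Remark}
\newtheorem{example}[thrm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\def\zm{\zeta^{\mathfrak m}}
\def\uu{\mathfrak u}
\def\LL{\mathbb L}
\def\CC{\mathbb C}
\def\QQ{\mathbb Q}
\def\PP{\mathcal P}
\def\TT{\mathcal T}
\def\MM{\mathcal M}
\def\bC{\mathbf C}

\keywords{Multiple zeta values, Kac--Moody root systems, motivic Galois group, rigid local systems}
\subjclass[2020]{Primary 11M32, Secondary 16G20, 34M35}

\begin{document}

\title[Closed forms for multiple zeta values]{Closed forms for multiple zeta values and Kac--Moody root systems}
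\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Substituting two matrices $A,B$ into the generating series of multiple zeta values (MZVs) produces an infinite family of weighted sums of MZVs. For an irreducible pair, the Jordan types of $A$, $B$ and $A+B$ determine a root of the Kac--Moody root system with three infinite arms. We prove, for motivic MZVs and matrices of every size, that this root decides whether the sums have a closed form. For a real root the monodromy traces expand in powers of $\pi$ and the connection coefficients in Riemann zeta values; the formula of Hoffman and Zagier is an instance. For every imaginary root the traces of a very general pair involve MZVs of unbounded depth, and generate an algebra of infinite transcendence degree. Thus, in the motivic sense, the connection problem with three prescribed local types can be solved by gamma functions only when there is no accessory parameter. We also show that the motivic Galois group is infinitesimally transitive on the moduli space through a general pair.
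\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

Throughout, $\mathbb N$, $\mathbb Z$, $\QQ$ and $\CC$ have their usual meanings, and $M_n(\CC)$ is the algebra of $n\times n$ matrices. For $k_1,\ldots,k_r\in\mathbb N$ with $k_r\ge2$, the multiple zeta value (MZV) of depth $r$ and weight $k_1+\cdots+k_r$ is
\[
\zeta(k_1,\ldots,k_r)=\sum_{0<n_1<\cdots<n_r}n_1^{-k_1}\cdots n_r^{-k_r}.
\]
Hoffman \cite{Ho} and Zagier \cite{Za1} found that
\begin{equation}\label{H-Z}
\zeta(\underbrace{2k,\ldots,2k}_{r})\in\QQ\cdot\pi^{2kr}.
\end{equation}
Komori, Matsumoto and Tsumura \cite{KMT} explained \eqref{H-Z} by the Weyl group of type $C_r$, as a case of Witten's volume formula, and derived restricted sum formulas from the same symmetry. Their work suggests a converse problem. Which infinite families of sums of MZVs collapse to powers of $\pi$ or to Riemann zeta values, and does a root system decide this?

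We solve this problem for the families attached to the differential equations
\begin{equation}\label{KZ}
\frac{dG}{du}=\Bigl(\frac{A}{u}+\frac{B}{u-1}\Bigr)G\qquad(A,B\in M_n(\CC))
\end{equation}
with prescribed conjugacy classes of the residues $A$, $B$ and $-A-B$. The connection matrix $\Phi(A,B)$ between $0$ and $1$ is the generating series of all MZVs, evaluated at $(A,B)$. If \eqref{KZ} is irreducible, the three classes determine a root $\alpha$ of a Kac--Moody root system (see Section \ref{sec-2}). By the work of Katz \cite{Ka} and Crawley-Boevey \cite{CB2}, the root $\alpha$ is real exactly when \eqref{KZ} is rigid, that is, has no accessory parameter.

The rigid case is well understood. Katz's algorithm computes the monodromy, and Oshima \cite{Os} expressed connection coefficients as products of gamma functions. Formula \eqref{H-Z} and the formula of Ohno and Zagier \cite{OZ} come from real roots. Theorem \ref{T-real} is a motivic form of these known facts.

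Our main result is the converse, Theorem \ref{T-imag}. For every imaginary root, the Taylor coefficients of the monodromy traces of a very general equation \eqref{KZ} are not contained in the algebra generated by $\pi$ and the MZVs of any bounded depth. There is therefore no intermediate case between powers of $\pi$ and unbounded depth. Theorem \ref{T-dense} adds that, for general classes, no non-constant polynomial in the traces expands in powers of $\pi$.

The proof has three steps. The motivic Lie algebra acts on the space of accessory parameters by polynomial Hamiltonians, and in Section \ref{sec-4} we show that the Weyl group preserves them up to constants. This is an infinitesimal counterpart of the compatibility of middle convolution with monodromy, due to Dettweiler and Reiter \cite{DR2}. We deduce it from a trace identity of Alekseev and Torossian \cite{AT}. In Section \ref{sec-5} we treat the affine root systems $\widetilde E_6$, $\widetilde E_7$, $\widetilde E_8$, using four values from Zagier's evaluation of $\zeta(2,\ldots,2,3,2,\ldots,2)$ \cite{Za2}. In Section \ref{sec-6} we reduce every imaginary root to these three cases by a flat degeneration. Theorem \ref{T-dense} is proved in Section \ref{sec-7}.

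Two limitations should be stated. First, our theorems concern motivic MZVs. Their negative assertions carry over to real numbers only under Grothendieck's period conjecture; even the irrationality of $\zeta(3)/\pi^3$ is unknown. Secondly, we do not settle the conjecture of Ihara, Kaneko and Zagier \cite{IKZ} that the double shuffle relations are complete. The associator relations are now known to give all motivic relations, by the proofs of the Deligne--Drinfeld conjecture in \cite{Op} and \cite{Hi}. We do not use that result.

\section{Motivic multiple zeta values and star-shaped root systems}\label{sec-2}

This section collects the definitions and the known results that we need.

Let $\mathcal Z=\bigoplus_k\mathcal Z_k$ be the algebra of motivic MZVs $\zm(k_1,\ldots,k_r)$ of \cite{Br}. Put $\PP=\mathcal Z[\LL]\otimes\CC$, where $\LL^2=-24\zm(2)$, so that $\LL$ has period $2\pi i$. This is a polynomial algebra over $\CC$. Let $\PP^{(d)}$ be its subalgebra generated by $\LL$ and the motivic MZVs of depth at most $d$.

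Let $x,y$ be non-commuting letters and $z=-x-y$. We write $f(w)$ for the coefficient of a word $w$ in a series $f$. Let $\Phi$ be the group-like series in $x,y$ without linear terms such that
\[
\Phi(x^{k_r-1}y\cdots x^{k_1-1}y)=(-1)^r\zm(k_1,\ldots,k_r)\qquad(k_r\ge2).
\]
The motivic Lie algebra $\uu=\bigoplus_{k\ge3}\uu_k$ acts on $\PP$ by derivations. It kills $\LL$, and $\uu_k$ lowers the weight by $k$. For $\sigma\in\uu_k$, let $\psi_\sigma$ be the part of degree $k$ of $\sigma\Phi$, and let $D_\sigma$ be the derivation given by $D_\sigma x=0$, $D_\sigma y=[y,\psi_\sigma]$. We use the following facts (see \cite{DG}, \cite[Chapter 25]{An}, and \cite[Theorem 3.3]{Br}).
\begin{enumerate}
\item[(G1)] $\sigma\Phi=\psi_\sigma\Phi+D_\sigma\Phi$.
\item[(G2)] $\psi=\psi_\sigma$ lies in Drinfeld's Lie algebra $\mathfrak{grt}_1$ \cite{Dr}. In particular it is a Lie polynomial with $\psi(x,y)=-\psi(y,x)$ and $\psi(x,y)+\psi(y,z)+\psi(z,x)=0$.
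\item[(G3)] An element of $\mathcal Z_k$ killed by $\uu_j$ for all $j<k$ is a multiple of $\zm(k)$. For odd $k\ge3$ we can fix $\sigma_k\in\uu_k$ with $\sigma_k\zm(k)=1$. Hence the elements of $\PP$ killed by $\uu$ form $\CC[\LL]$.
\end{enumerate}
Applying (G1) twice gives
\begin{equation}\label{Ihara}
\psi_{[\sigma,\tau]}=D_\tau\psi_\sigma-D_\sigma\psi_\tau+[\psi_\tau,\psi_\sigma],
\qquad D_{[\sigma,\tau]}=[D_\tau,D_\sigma].
\end{equation}
Put $\uu^1=\uu$ and $\uu^{d+1}=[\uu,\uu^d]$. By \eqref{Ihara}, every word of $\psi_\sigma$ contains $y$ at least $d$ times when $\sigma\in\uu^d$. So (G1) shows that
\begin{equation}\label{depth}
\uu^{d+1}\PP^{(d)}=0.
\end{equation}

\begin{definition}
For $A,B\in M_n(\CC)$, define matrices over $\PP[[t]]$ by
\[
M_0=e^{\LL tA},\qquad M_1=\Phi(tA,tB)^{-1}e^{\LL tB}\Phi(tA,tB).
\]
The \emph{trace algebra} $\TT(A,B)\subset\PP$ is the $\CC$-algebra generated by the Taylor coefficients of the traces of all words in $M_0^{\pm1},M_1^{\pm1}$.
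\end{definition}

The periods of $M_0,M_1$ are the monodromy matrices of \eqref{KZ} with residues $tA,tB$, for small $t$.

Next consider the Dynkin diagram with a central vertex and three infinite arms. Its simple roots are $\alpha_0$ and $\alpha_{ij}$ ($i=1,2,3$; $j\in\mathbb N$). Let $W$ be the Weyl group and $(\cdot,\cdot)$ the invariant form for which simple roots have norm $2$. Put $p(\beta)=1-(\beta,\beta)/2$. A root $\beta$ is real if $p(\beta)=0$, and imaginary if $p(\beta)>0$.

Let $\bC=(C_1,C_2,C_3)$ be a triple of conjugacy classes in $M_n(\CC)$. Let $X(\bC)$ be the set of pairs $(A,B)$ without a common non-trivial invariant subspace such that
\[
A_1=A\in C_1,\qquad A_2=B\in C_2,\qquad A_3=-A-B\in C_3,
\]
and put $\MM(\bC)=X(\bC)/\mathrm{PGL}_n$. Write the minimal polynomial of $C_i$ as $\prod_{j=1}^{l_i}(T-\xi_{ij})$, and set
\[
r_{ij}=\rank\,(A_i-\xi_{i1})\cdots(A_i-\xi_{ij}),\qquad m_{ij}=r_{i,j-1}-r_{ij}.
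\]
We order the $\xi_{ij}$ so that $m_{i1}\ge\cdots\ge m_{il_i}$. This is a partition of $n$ into $l_i$ positive parts. Define
\[
\alpha=\alpha(\bC)=n\alpha_0+\sum_{i,j\ge1}r_{ij}\alpha_{ij}.
\]
Then $(\alpha,\alpha)=\sum m_{ij}^2-n^2$, $(\alpha,\alpha_{ij})\le0$, and $(\alpha,\alpha_0)=m_{11}+m_{21}+m_{31}-n$. We call $\bC$ \emph{reduced} if $(\alpha,\alpha_0)\le0$.

Let $Y(\alpha,\xi)$ be the variety of linear maps $\phi_{ij}:\CC^{r_{ij}}\to\CC^{r_{i,j-1}}$ and $\phi_{ij}^*:\CC^{r_{i,j-1}}\to\CC^{r_{ij}}$ satisfying
\begin{equation}\label{moment}
\sum_i\phi_{i1}\phi_{i1}^*=-\sum_i\xi_{i1},\qquad
\phi_{i,j+1}\phi_{i,j+1}^*-\phi_{ij}^*\phi_{ij}=\xi_{ij}-\xi_{i,j+1}\quad(1\le j<l_i).
\end{equation}
A point of $Y(\alpha,\xi)$ gives matrices $A_i=\phi_{i1}\phi_{i1}^*+\xi_{i1}$ with sum zero. Conversely, a triple in $C_1\times C_2\times C_3$ with sum zero gives a point: take the images of the products defining $r_{ij}$, with $\phi_{ij}$ the inclusion and $\phi_{ij}^*=A_i-\xi_{ij}$. Let $\lambda$ be the linear form whose values on the simple roots in the support of $\alpha$ are the right-hand sides of \eqref{moment}. For an affine diagram, $\delta$ denotes its least positive imaginary root.

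\begin{prop}[{\cite[Theorems 1.1, 1.2, 8.1]{CB1}, \cite{CB2}}]\label{P-CB}
\
\begin{enumerate}
\item[(i)] $X(\bC)\neq\emptyset$ if and only if $\alpha$ is a root, $\lambda(\alpha)=0$, and $p(\alpha)>\sum p(\beta_\nu)$ whenever $\alpha$ is a sum of two or more positive roots $\beta_\nu$ with $\lambda(\beta_\nu)=0$. In this case $Y(\alpha,\xi)$ is irreducible, and a dense open subset of it maps onto $X(\bC)$. The symplectic reduction $\MM(\bC)$ is smooth and irreducible, of dimension $2p(\alpha)$.
\item[(ii)] Suppose that $\lambda(\alpha)=0$, and that $p(\alpha)\ge\sum p(\beta_\nu)$ for every decomposition of $\alpha$ into positive roots. Then the family $Y(\alpha,s\xi)$, $s\in\CC$, is flat.
\item[(iii)] Suppose that $\bC$ is reduced, and that $p(\alpha)\le\sum p(\beta_\nu)$ for some decomposition into two or more positive roots. Then one of the following holds on the support of $\alpha$.
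\begin{enumerate}
\item[(a)] The support is affine and $\alpha=m\delta$ with $m\ge2$.
\item[(b)] Two adjacent vertices both have coefficient $1$.
\item[(c)] Some edge has a vertex with coefficient $1$ on one side. The other side is an affine diagram, met at an extending vertex, on which $\alpha$ is $m\delta$ with $m\ge2$.
\end{enumerate}
\end{enumerate}
\end{prop}

The reflection in $\alpha_0$ is realized by the middle convolution. For $\kappa\in\CC$ put
\begin{equation}\label{conv}
A_\kappa=\begin{pmatrix}A+\kappa&B\\0&0\end{pmatrix},\qquad
B_\kappa=\begin{pmatrix}0&0\\A&B+\kappa\end{pmatrix}.
\end{equation}
Let $mc_\kappa(A,B)$ be the pair induced on the quotient of $\CC^n\oplus\CC^n$ by
\[
K=(\ker A\oplus\ker B)+\ker(A_\kappa+B_\kappa).
\]

\begin{prop}[{\cite{Ka}, \cite{DR1}; see also \cite{CB2}}]\label{P-Katz}
Suppose that $n\ge2$, $X(\bC)\ne\emptyset$, and $\bC$ is not reduced. Add scalars to $A$ and $B$ so that $\xi_{11}=\xi_{21}=0$, and put $\kappa=\xi_{31}$. Then $\kappa\neq0$, and $mc_\kappa$ is a bijection from $\MM(\bC)$ onto $\MM(\bC')$, where $\bC'$ has size $n-(\alpha,\alpha_0)$ and $\alpha(\bC')\in W\alpha$.
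\end{prop}

If $\alpha$ is imaginary, repeating this step never leads to size $1$. The process therefore ends at a reduced triple, which we call a \emph{reduction} of $\bC$.

\section{Fundamental results}\label{sec-3}

We now state the theorems, leaving their proofs to Sections \ref{sec-6} and \ref{sec-7}. We always assume $X(\bC)\ne\emptyset$. The classes $C_i$ need not be semisimple or generic.

\begin{thrm}\label{T-real}
Suppose that $\alpha(\bC)$ is real, and let $(A,B)\in X(\bC)$. Then $\TT(A,B)\subset\CC[\LL]$. Furthermore, let $v$ be a common eigenvector of all matrices commuting with $A$, and $\ell$ a common row eigenvector of all matrices commuting with $B$. If $\ell v=1$, then
\[
\ell\,\Phi(tA,tB)\,v=\exp\Bigl(\sum_{k\ge2}c_k\zm(k)t^k\Bigr)\qquad(c_k\in\CC).
\]
\end{thrm}

\begin{example}
Let $n\geq2$, let $A$ be the shift $e_1\mapsto\cdots\mapsto e_n\mapsto0$, and let $B$ send $e_n$ to $e_1$ and the other $e_i$ to $0$. The three partitions are $(1^n)$, $(n-1,1)$, $(1^n)$, so $(\alpha,\alpha)=2$. With $v=e_n$ and $\ell=e_n^*$ we have
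\[
\ell\,\Phi(tA,tB)\,v=\sum_{r\ge0}(-1)^r\zm(\underbrace{n,\ldots,n}_r)\,t^{nr}.
\]
For even $n$, Theorem \ref{T-real} gives \eqref{H-Z}.
\end{example}

\begin{thrm}\label{T-imag}
Suppose that $\alpha(\bC)$ is imaginary.
\begin{enumerate}
\item[(i)] For each $d$, we have $\TT(A,B)\not\subset\PP^{(d)}$ on a dense Zariski open subset of $X(\bC)$.
\item[(ii)] Outside a countable union of proper closed subsets of $X(\bC)$, the algebra $\TT(A,B)$ has infinite transcendence degree over $\CC$.
\item[(iii)] For general $(A,B)\in X(\bC)$ we have $\sigma_5\TT(A,B)\neq0$. Also $\sigma_3\TT(A,B)\ne0$, unless two classes in a reduction of $\bC$ have minimal polynomials of degrees $2$ and $3$. In that case $\sigma_3\TT(A,B)=0$ on all of $X(\bC)$.
\end{enumerate}
\end{thrm}

\begin{cor}\label{C-equiv}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\alpha(\bC)$ is a real root.
\item[(ii)] $\TT(A,B)\subset\CC[\LL]$ for all $(A,B)\in X(\bC)$.
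\item[(iii)] There is a $d$ such that $\TT(A,B)\subset\PP^{(d)}$ for all $(A,B)\in X(\bC)$.
\item[(iv)] $\sigma_5\TT(A,B)=0$ for all $(A,B)\in X(\bC)$.
\end{enumerate}
\end{cor}

Renormalizing the local solutions does not produce a closed form either.

\begin{cor}\label{C-gamma}
Let $\alpha(\bC)$ be imaginary, fix $d$, and let $(A,B)\in X(\bC)$ be general. Let $K_0,K_1\in\mathrm{GL}_n(\PP[[t]])$ commute with $A$ and $B$ respectively. Then some entry of $\Psi=K_1\Phi(tA,tB)K_0$ does not lie in $\PP^{(d)}[[t]]$.
\end{cor}

\begin{proof}
Otherwise $\Psi^{-1}$ also has entries in $\PP^{(d)}[[t]]$, because $\det\Psi|_{t=0}\in\PP^\times=\CC^\times$. The pair $(M_0,M_1)$ is conjugate under $K_0$ to $(e^{\LL tA},\Psi^{-1}e^{\LL tB}\Psi)$. So $\TT(A,B)\subset\PP^{(d)}$, contrary to Theorem \ref{T-imag}.
\end{proof}

The motivic gamma series $\exp(\sum_{k\ge2}\zm(k)(-ct)^k/k)$, $c\in\CC$, are units of $\PP^{(1)}[[t]]$. Hence the case $d=1$ excludes every formula for $\Psi$ as a polynomial in such series and their inverses, with coefficients in $\CC[\LL][[t]]$.

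We shall see that $D_\sigma$ induces a vector field $\eta_\sigma$ on each $\MM(\bC)$.

\begin{thrm}\label{T-dense}
For each $n$ there is a dense Zariski open set of irreducible pairs $(A,B)\in M_n(\CC)^2$ with the following properties, where $\bC$ is the triple of classes of $A,B,-A-B$.
\begin{enumerate}
\item[(i)] The fields $\eta_\sigma$ $(\sigma\in\uu)$ span the tangent space of $\MM(\bC)$ at $(A,B)$.
\item[(ii)] If a polynomial in the traces of words in $M_0^{\pm1},M_1^{\pm1}$ lies in $\CC[\LL][[t]]$ at every point of $X(\bC)$, then it is constant on $X(\bC)$.
\end{enumerate}
\end{thrm}

\begin{remark}
The pure mapping class group of the thrice-punctured sphere is trivial. Theorem \ref{T-dense} may be viewed as an analogue of Goldman's ergodicity theorem \cite{Go}, with the motivic Galois group in its place. We have not proved that the $\eta_\sigma$ span a general tangent space for every imaginary root.
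\end{remark}

\section{Hamiltonians and the action of the Weyl group}\label{sec-4}

Let $\sigma\in\uu_k$ and $\psi=\psi_\sigma$. Put
\[
a=\psi(z,x),\qquad b=\psi(z,y),\qquad h=xa+yb,\qquad
H_\sigma(A,B)=\frac{\tr h(A,B)}{k+1}.
\]
By (G2) we have $\psi=b-a$. Write $a=a_xx+a_yy$ and $b=b_xx+b_yy$. Since $\psi\in\mathfrak{grt}_1$, \cite[Theorem 4.1]{AT} gives
\begin{equation}\label{KV}
[x,a]+[y,b]=0,\qquad \tr(xa_x+yb_y)=c\,\tr\bigl(x^k+y^k-(x+y)^k\bigr)
\end{equation}
for some $c\in\QQ$. The second identity holds for all matrices $x,y$.

\begin{lem}\label{L-H}
The coefficient $h(w)$ is unchanged by rotating $w$, by exchanging $x$ and $y$, and, for odd $k$, by reversing $w$. We have
\begin{equation}\label{grad}
\psi(w)=h(yw)-h(xw),\qquad dH_\sigma=\tr(a\,dA+b\,dB).
\end{equation}
The function $H_\sigma$ is symmetric in $A$, $B$, $-A-B$, and is unchanged by adding scalars to $A$ and $B$. It is additive in short exact sequences and vanishes for $n=1$.
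\end{lem}

\begin{proof}
The first equation of \eqref{KV} says $xa+yb=ax+by$. This is the invariance under rotation, and \eqref{grad} follows. The symmetry in $x,y$ is clear, and a Lie polynomial of odd degree is fixed by reversal. By (G2),
\[
z\psi(x,z)+y\psi(x,y)=x\psi(z,x)+y\bigl(\psi(x,y)+\psi(z,x)\bigr)=h,
\]
so $h$ is also symmetric in $x,z$. Finally, $a$ and $b$ are Lie polynomials of degree at least $2$. So their values are traceless, vanish for $n=1$, and do not change when scalars are added.
\end{proof}

The symplectic form on $\MM(\bC)$ is obtained by reduction from the Kirillov--Kostant forms on the $C_i$. Up to a sign convention, its Poisson bracket on invariant functions of $(A,B)$ is
\begin{equation}\label{LP}
\{f,g\}=\tr\bigl(A[\nabla_Af,\nabla_Ag]+B[\nabla_Bf,\nabla_Bg]\bigr).
\end{equation}
By \eqref{grad}, the Hamiltonian field of $H_\sigma$ is represented by $([A,a],[B,b])$, up to sign. This differs from $(D_\sigma x,D_\sigma y)=(0,[B,b-a])$ by an infinitesimal conjugation. Hence $D_\sigma$ induces a vector field $\eta_\sigma$ on $\MM(\bC)$, whose zeros are the critical points of $H_\sigma$. By \eqref{Ihara},
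\begin{equation}\label{bracket}
H_{[\sigma,\tau]}=\pm\{H_\sigma,H_\tau\}+\text{constant}\qquad\text{on }\MM(\bC).
\end{equation}

\begin{prop}\label{P-crit}
Let $(A,B)\in X(\bC)$ and $\sigma\in\uu_k$. Then $\sigma\TT(A,B)=0$ if and only if $\eta_\sigma$ vanishes at $(A,B)$.
\end{prop}

\begin{proof}
Put $y'=\Phi^{-1}y\Phi$. By (G1) we have $\sigma y'=D_\sigma y'$. Therefore
\begin{equation}\label{sD}
\sigma F(x,y')=D_\sigma F(x,y')
\end{equation}
for every series $F$ with coefficients in $\CC[\LL]$. Suppose that $\eta_\sigma$ vanishes at $(A,B)$. By homogeneity $D_\sigma$ is then an infinitesimal conjugation at every $(tA,tB)$, so $\sigma$ kills all the traces.

Conversely, suppose $\sigma\TT(A,B)=0$. For a word $w$ of length $j$, the series
\[
\tr w(\log M_0,\log M_1)=\LL^j\tr w(x,y')|_{x=tA,\,y=tB}
\]
has coefficients in $\TT(A,B)$. Apply $\sigma$, use \eqref{sD}, and take the coefficient of $t^{j+k}$. We get $\tr(D_\sigma w)(A,B)=0$. The traces of words generate the invariants of pairs of matrices \cite{Pr}, so they embed $\MM(\bC)$ in an affine space. Hence $\eta_\sigma$ vanishes at $(A,B)$.
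\end{proof}

\begin{prop}\label{P-Weyl}
The difference $H_\sigma(mc_\kappa(A,B))-H_\sigma(A,B)$ depends only on $\kappa$ and the eigenvalues of $A$, $B$ and $A+B$. In particular, if $\bC'$ is a reduction of $\bC$, then $H_\sigma$ is constant on $X(\bC)$ if and only if it is constant on $X(\bC')$.
\end{prop}

\begin{proof}
The subspace $K$ is spanned by common eigenvectors of $A_\kappa$ and $B_\kappa$. So $H_\sigma(mc_\kappa(A,B))=H_\sigma(A_\kappa,B_\kappa)$ by Lemma \ref{L-H}.

At $\kappa=0$, the map $(v,v')\mapsto Av+Bv'$ intertwines the pair \eqref{conv} with $(A,B)$. The first pair is zero on its kernel, and the second is zero on its cokernel. So at $\kappa=0$ we have $H_\sigma(A_\kappa,B_\kappa)=H_\sigma(A,B)$.

Let $E_1,E_2$ be the projections onto the two summands of $\CC^n\oplus\CC^n$. By \eqref{grad},
\[
\frac{d}{d\kappa}H_\sigma(A_\kappa,B_\kappa)=\tr\bigl(E_1a(A_\kappa,B_\kappa)+E_2b(A_\kappa,B_\kappa)\bigr).
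\]
Since $E_1A_\kappa=A_\kappa$ and $E_1B_\kappa=0$, the factor $E_1$ selects the words of $a$ that begin with $x$. We have $a(xw)=h(xxw)=h(xwx)=a(wx)$, so the first term is $\tr(xa_x)$. Likewise the second is $\tr(yb_y)$. By \eqref{KV} the derivative equals
\[
c\,\tr\bigl(A_\kappa^k+B_\kappa^k-(A_\kappa+B_\kappa)^k\bigr)
=c\,\tr\bigl((A+\kappa)^k+(B+\kappa)^k-(A+B+\kappa)^k\bigr)-cn\kappa^k.
\]
Integrating in $\kappa$ gives the first assertion. The second follows from Proposition \ref{P-Katz} and Lemma \ref{L-H}.
\end{proof}

\section{The root systems of type $\widetilde E_6$, $\widetilde E_7$ and $\widetilde E_8$}\label{sec-5}

Listing the central coefficient and then the three arms, the roots $\delta$ of these systems are
\[
(3;\,2,1;\,2,1;\,2,1),\qquad(4;\,3,2,1;\,2;\,3,2,1),\qquad(6;\,4,2;\,3;\,5,4,3,2,1).
\]
By Lemma \ref{L-H} the order of the arms is immaterial. Let $\bC_\delta$ be the triple of nilpotent classes with $\alpha(\bC_\delta)=\delta$. All positive roots smaller than $\delta$ are real. Hence, by Proposition \ref{P-CB}(i), $Y(\delta,0)$ is irreducible and $\MM(\bC_\delta)$ is a symplectic surface.

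Consider a pair of size $3$, $4$ or $6$ respectively, with $A$, $B$ and $A+B$ nilpotent. Assume in addition that $B^2=0$ in type $\widetilde E_7$, and that $A^3=B^2=0$ in type $\widetilde E_8$. Then the ranks of the $A_i^j$ are at most the coefficients of $\delta$. After adding zero summands on the arms, we see that the pair comes from a point of $Y(\delta,0)$.

We abbreviate $H_{\sigma_k}$ to $H_k$.

\begin{prop}\label{P-affine}
The functions $H_3,H_5$ are algebraically independent on $Y(\delta,0)$ in types $\widetilde E_6$ and $\widetilde E_7$. The same holds for $H_5,H_9$ in type $\widetilde E_8$.
\end{prop}

\begin{proof}
We first compute some coefficients of $h$. For $\sigma_3$ we have $\psi=-[x,[x,y]]+[y,[y,x]]$, which gives
\begin{equation}\label{H3}
H_3=\tr(ABAB-A^2B^2).
\end{equation}
Thus $h(xyxy)=2$, $h(xxyy)=-1$ and $h(xxxy)=0$.

Zagier's formula \cite{Za2} holds motivically by \cite[Theorem 4.3]{Br}. Modulo products it gives
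\begin{gather*}
\zm(2,3)\equiv-\tfrac{11}2\zm(5),\qquad \zm(3,2)\equiv\tfrac92\zm(5),\\
\zm(2,2,3,2)\equiv-\tfrac{889}{16}\zm(9),\qquad \zm(2,3,2,2)\equiv\tfrac{455}{16}\zm(9).
\end{gather*}
Note that $\sigma_k$ kills products of weight $k$. For $\sigma_5$ put
\[
h_0=h(xyxyxy),\quad h_1=h(xxxyxy),\quad h_2=h(yxxyxy),\quad h_3=h(xxyxxy).
\]
We have $\psi(xxyxy)=-11/2$ and $\psi(xyxxy)=9/2$. Since $\psi$ is a Lie polynomial, it vanishes on the shuffle product of $x$ and $xyxy$, which is $2xxyxy+2xyxxy+xyxyx$. So $\psi(xyxyx)=2$. By Lemma \ref{L-H} these three values say that
\begin{equation}\label{h5}
h_2-h_1=-\tfrac{11}2,\qquad h_2-h_3=\tfrac92,\qquad h_0-h_1=2.
\end{equation}
For $\sigma_9$ put $u=xxy$ and $v=xy$. By \eqref{grad} and rotation,
\[
-\tfrac{889}{16}=\psi(vuvv)=h(yvuvv)-h(uuvv),\qquad
\tfrac{455}{16}=\psi(vvuv)=h(yvvuv)-h(uvuv).
\]
The words $yvuvv$ and $yvvuv$ are reversals of each other. Hence
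\begin{equation}\label{h9}
h(uvuv)-h(uuvv)=-84.
\end{equation}

Next we construct test pairs. Let $P$ be a product of degree $e$, each factor of which is a linear form in $x,y$ or is $xy-yx$. To a factor $c_1x+c_2y$ attach one step $\CC\to\CC$, on which $x$ and $y$ act by $c_1$ and $c_2$. To $xy-yx$ attach two steps $\CC\to\CC^2\to\CC$. On the first, $x$ and $y$ act by the columns $\binom10$ and $\binom01$. On the second they act by the rows $(0,1)$ and $(-1,0)$. Join the steps, reading $P$ from the right, and identify the first and last lines; call this line $V_0$.

The result is a $\mathbb Z/e\mathbb Z$-graded pair $V_P$, with $x=A$ and $y=B$ of degree one. A word of length $je$ acts on $V_0$ by its coefficient in $P^j$. Its trace on any other graded piece is the trace on $V_0$ of one of its rotations. Therefore
\begin{equation}\label{lap}
H_k(V_P)=\frac1j\sum_wh(w)P^j(w)\quad\text{if }k+1=je,\qquad
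H_k(V_P)=0\quad\text{if }e\nmid k+1.
\end{equation}
Moreover $c_1A+c_2B$ is nilpotent whenever $P$ vanishes at the scalars $(x,y)=(c_1,c_2)$. From \eqref{H3}--\eqref{lap} we obtain the following table.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|l}
\text{type}&P&\dim V_P&\text{values}\\\hline
\widetilde E_6&xy-yx&3&H_3=3\\
\widetilde E_6&yx(x-y)&3&H_3=0,\quad H_5=h_3-h_2=-9/2\\
\widetilde E_7&xyx(y-x)&4&H_3=2\\
\widetilde E_7&x(xy-yx)&4&H_3=0,\quad H_5=h_3-h_1=-10\\
\widetilde E_8&xyx(xy-yx)&6&H_5=0,\quad H_9=h(uvuv)-h(uuvv)=-84
\end{array}
\]
In each row $A$, $B$ and $A+B$ are nilpotent. Inspection of consecutive steps shows that $B^2=0$ in the last three rows, and $A^3=0$ in the last row.

We need one more pair in type $\widetilde E_8$. On the space with basis $e_1,e_2,e_3,f_1,f_2,f_3$, define
\begin{align*}
A:&\quad e_1\mapsto e_2\mapsto e_3\mapsto0,\qquad f_1\mapsto f_2\mapsto f_3\mapsto0,\\
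B:&\quad e_1,f_1\mapsto0,\qquad e_2\mapsto f_2-e_3,\qquad e_3,f_2\mapsto e_1,\qquad f_3\mapsto-f_1.
\end{align*}
Then $A^3=B^2=0$, and $A+B$ acts by
\[
e_3\mapsto e_1\mapsto e_2\mapsto f_2\mapsto e_1+f_3\mapsto e_2-f_1\mapsto0.
\]
We find $\tr(AB)^3=-3$ and $\tr(A^2B)^2=2$. The only cyclic words of length $6$ avoiding $xxx$ and $yy$ are $(xy)^3$ and $(xxy)^2$. Hence
\[
H_5=\tfrac13h_0\tr(AB)^3+\tfrac12h_3\tr(A^2B)^2=h_3-h_0=-12.
\]

Let $(f,g)$ be the pair of functions in the statement. In each type we have found a point with $f\ne0$, and a point with $f=0$ and $g\ne0$. The closure of the image of $(f,g):Y(\delta,0)\to\CC^2$ is irreducible. By homogeneity it contains the whole line $f=0$, and it also contains a point off this line. So it is $\CC^2$.
\end{proof}

\begin{cor}\label{C-affine}
In each of the three types and for every $d$, there is a homogeneous $\tau\in\uu^d$ such that $H_\tau$ is not identically zero on $Y(\delta,0)$.
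\end{cor}

\begin{proof}
The surface $\MM(\bC_\delta)$ is stable under scaling. So a non-zero homogeneous function of positive degree on it is non-constant. Let $f=H_\sigma$ and $g=H_{\sigma'}$ be as in Proposition \ref{P-affine}. They settle the case $d=1$, and $df,dg$ span the cotangent space at a general point.

Suppose $\tau\in\uu^d$ and $H_\tau\ne0$. Then $\eta_\tau\neq0$, so one of $\{H_\tau,f\}$ and $\{H_\tau,g\}$ is non-zero. By \eqref{LP} it is homogeneous of positive degree, hence non-constant. By \eqref{bracket}, one of $H_{[\tau,\sigma]}$ and $H_{[\tau,\sigma']}$ is non-zero. The result follows by induction.
\end{proof}

\section{Proofs of Theorems \ref{T-real} and \ref{T-imag}}\label{sec-6}

\begin{proof}[Proof of Theorem \ref{T-real}]
Here $\MM(\bC)$ is a point, so every $\eta_\sigma$ vanishes. The first assertion follows from Proposition \ref{P-crit} and (G3).

For $\sigma\in\uu_j$, the vanishing of $\eta_\sigma$ means that $(0,[B,\psi_\sigma(A,B)])=([Q_0,A],[Q_0,B])$ for some matrix $Q_0$. Thus $Q_0$ commutes with $A$, and $Q_1=Q_0+\psi_\sigma(A,B)$ commutes with $B$. By (G1),
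\[
\sigma\Phi(tA,tB)=t^j\bigl(Q_1\Phi(tA,tB)-\Phi(tA,tB)Q_0\bigr).
\]
Hence $\sigma\log(\ell\,\Phi(tA,tB)\,v)\in\CC\,t^j$. The coefficient of $t^k$ in this logarithm lies in $\mathcal Z_k\otimes\CC$ and is killed by $\uu_j$ for $j<k$. By (G3) it is a multiple of $\zm(k)$.
\end{proof}

For Theorem \ref{T-imag} we need two lemmas. In both, $\bC$ is reduced, $X(\bC)\ne\emptyset$ and $\alpha=\alpha(\bC)$. Inequalities between roots are meant coefficientwise.

\begin{lem}\label{L-dom}
Order the arms so that $l_1\le l_2\le l_3$. Then $\alpha\ge\delta$ for an affine subdiagram. It can be taken of type $\widetilde E_6$ if $l_1\ge3$, of type $\widetilde E_7$ if $l_1=2$ and $l_2\ge4$, and of type $\widetilde E_8$ if $(l_1,l_2)=(2,3)$. No other case occurs.
\end{lem}

\begin{proof}
We have $m_{i1}\ge n/l_i$ and $m_{11}+m_{21}+m_{31}\le n$. So $\sum1/l_i\le1$, which leaves only the three cases listed. Also $r_{ij}\ge l_i-j$ for $j\ge0$. This settles the first case. In the second case we need in addition only $r_{11}\ge m_{21}+m_{31}\ge2$.

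In the third case $n\ge l_3\ge6$, so $m_{11}\ge3$ and $m_{21}\ge2$. Hence
\[
r_{11}\ge m_{21}+m_{31}\ge3,\qquad r_{21}\ge m_{11}+m_{31}\ge4.
\]
Finally $m_{21}+m_{31}\le n/2$ gives $r_{22}\ge n-2m_{21}\ge2m_{31}\ge2$.
\end{proof}

\begin{lem}\label{L-deg}
Let $\sigma\in\uu_k$ and $\alpha\ge\delta$. If $H_\sigma$ is constant on $X(\bC)$, then it vanishes on $Y(\delta,0)$.
\end{lem}

\begin{proof}
We first check the inequality in Proposition \ref{P-CB}(ii). It suffices to examine the three cases of Proposition \ref{P-CB}(iii).

Case (a) is impossible. It would give $\lambda(\delta)=0$ and $p(\alpha)=1<mp(\delta)$, contrary to $X(\bC)\ne\emptyset$. Case (b) is impossible because the non-zero coefficients decrease strictly along each arm.

For the same reason, in case (c) we have $\alpha=m\delta+\varepsilon$, where $\varepsilon$ is a simple root adjacent to an extending vertex. Thus $p(\alpha)=m$. Write $e(\beta)$ for the coefficient of $\beta$ at that extending vertex. If $\beta=\varepsilon+\gamma$ with $\gamma$ supported on the affine diagram, then
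\[
p(\beta)=e(\gamma)-\tfrac12(\gamma,\gamma)\le e(\beta).
\]
A positive root $\beta$ of the affine diagram is real or a multiple of $\delta$, so again $p(\beta)\le e(\beta)$. Every decomposition of $\alpha$ therefore satisfies $\sum p(\beta_\nu)\le e(\alpha)=m=p(\alpha)$.

So the family $Y(\alpha,s\xi)$ is flat, and the union of its fibres over $s\ne0$ is dense in it. We regard $H_\sigma$ as a regular function on this family, by means of $A_i=\phi_{i1}\phi_{i1}^*+s\xi_{i1}$. Suppose $H_\sigma=c_0$ on $X(\bC)$. Then $H_\sigma=c_0$ on $Y(\alpha,\xi)$ by Proposition \ref{P-CB}(i). Multiplying all the maps by $\sqrt s$ shows that $H_\sigma=c_0s^{k+1}$ on $Y(\alpha,s\xi)$ for $s\neq0$. By density, $H_\sigma=0$ on $Y(\alpha,0)$.

Finally, adding zero summands embeds $Y(\delta,0)$ in $Y(\alpha,0)$, and this does not change $H_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-imag}]
Let $\bC'$ be a reduction of $\bC$, and choose $\delta\le\alpha(\bC')$ by Lemma \ref{L-dom}. Suppose that $\tau\in\uu$ is homogeneous and $H_\tau\ne0$ on $Y(\delta,0)$. By Lemma \ref{L-deg} and Proposition \ref{P-Weyl}, $H_\tau$ is non-constant on the irreducible variety $\MM(\bC)$. So $\eta_\tau$ is non-zero on a dense open set. By Proposition \ref{P-crit},
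\begin{equation}\label{key}
\tau\,\TT(A,B)\ne0\qquad\text{on a dense open subset of }X(\bC).
\end{equation}
By Corollary \ref{C-affine}, this applies to some $\tau_d\in\uu^{d+1}$ for every $d$. Together with \eqref{depth}, this proves (i).

Let $(A,B)$ lie in the open sets \eqref{key} for all the $\tau_d$. If $\TT(A,B)$ had a finite transcendence basis, that basis would lie in some $\PP^{(d)}$ and be killed by $\tau_d$. A derivation of the domain $\PP$ which kills a subalgebra kills every element algebraic over it. We would get $\tau_d\TT(A,B)=0$, a contradiction. This proves (ii).

By Proposition \ref{P-affine}, \eqref{key} applies to $\sigma_5$ in all types, and to $\sigma_3$ in types $\widetilde E_6$ and $\widetilde E_7$. In the remaining case we may assume that, on $X(\bC')$, the matrix $A$ satisfies a fixed cubic equation and $B$ a fixed quadratic equation. The traces of the powers of $A$, $B$ and $A+B$ are constant. Expanding $\tr(A+B)^j$ for $j=2,3,4$ and using these equations, we see successively that
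\[
\tr AB,\quad\tr AB^2,\quad\tr A^2B,\quad\tr A^3B,\quad\tr A^2B^2,\quad\tr AB^3,\quad\tr ABAB
\]
are constant. So $H_3$ is constant on $X(\bC')$ by \eqref{H3}, and on $X(\bC)$ by Proposition \ref{P-Weyl}. Proposition \ref{P-crit} now gives $\sigma_3\TT(A,B)=0$. This proves (iii).
\end{proof}

\section{Proof of Theorem \ref{T-dense}}\label{sec-7}

The conjugacy classes of irreducible pairs form a smooth variety of dimension $n^2+1$. We construct $n^2+1$ local functions on it with independent differentials.

Work near a pair $(\mathrm{diag}(a_1,\ldots,a_n),0)$ for which the numbers $(a_i-a_j)^2$, $i<j$, are distinct and non-zero. The eigenvalues $a_i$ of $A$ and $c_i$ of $A+B$ are holomorphic invariant functions there. In an eigenbasis of $A$ we have
\[
c_i-a_i=B_{ii}+O(B^2).
\]
For odd $k$, the part of $\psi_{\sigma_k}$ of degree one in $y$ is $-(\operatorname{ad}x)^{k-1}y$. By \eqref{grad},
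\[
H_k=-\sum_{i<j}(a_i-a_j)^{k-1}B_{ij}B_{ji}+O(B^3).
\]
Inverting a Vandermonde matrix, we obtain functions
\[
T_{ij}=B_{ij}B_{ji}+O(B^3)\qquad(i<j),
\]
which are linear combinations of the $H_k$ with coefficients depending only on the $a_i$. Since $\nabla_AT_{ij}=O(B^2)$, formula \eqref{LP} gives
\[
U_{ij}:=\{T_{1i},T_{ij}\}=B_{1i}B_{ij}B_{j1}-B_{i1}B_{ji}B_{1j}+O(B^4)\qquad(1<i<j).
\]

The number of the functions $a_i$, $c_i-a_i$, $T_{ij}$, $U_{ij}$ is
\[
2n+\binom n2+\binom{n-1}2=n^2+1.
\]
Their leading terms in $B$ are algebraically independent. Indeed, conjugating by diagonal matrices we may normalize $B_{1i}=1$ for $i>1$. The leading terms then determine the remaining $n^2+1$ variables $a_i,B_{ij}$, in general, up to finitely many choices. Replace $B$ by $sB$, divide each function by its leading power of $s$, and let $s\to0$. We see that the functions themselves have independent differentials at some irreducible pair.

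On the variety $\MM(\bC)$ through this pair, the $a_i$ and $c_i$ are constant. By \eqref{bracket}, the $T_{ij}$ and $U_{ij}$ restrict to linear combinations of the $H_\sigma$ and constants. Hence the $dH_\sigma$ span the cotangent space of $\MM(\bC)$ at this pair. The same argument applies on a Euclidean open set of pairs. Among pairs whose three residues have distinct eigenvalues, the spanning condition is Zariski open. This proves (i).

Let $F$ be a polynomial in the traces as in (ii). By \eqref{sD} we have $D_\sigma F=\sigma F=0$ on $X(\bC)$. Thus each Taylor coefficient of $F$ is a regular function on $\MM(\bC)$, with values in $\CC[\LL]$, which is killed by every $\eta_\sigma$. Since $\MM(\bC)$ is irreducible, (i) shows that it is constant. This proves (ii). \qed

\end{document}
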